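\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\newcommand\K{\mathbb K}
\renewcommand\P{\mathbb P}
\DeclareMathOperator{\Ass}{Ass}

\begin{document}

\title{Fermat-type configurations of lines in $\P^3$:\\ non-containment without generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
   This note gives a short proof of the theorem of Malara and Szpond that
   $I^{(3)}\nsubseteq I^2$ for the ideals of restricted Fermat configurations of lines in $\P^3$.
   Averaging over roots of unity shows that certain coefficients of any element of $I$
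   change sign when two variables are exchanged. As a result, one coefficient of a product
   of two such elements keeps its sign, whereas in the equation of the Fermat arrangement
   it changes sign. The proof needs neither generators of $I$ nor a reduction
   to the planar case, and it is the same in every dimension.

   \medskip\noindent
   \textbf{Keywords}\enspace symbolic powers, containment problem, Fermat arrangements

   \smallskip\noindent
   \textbf{Mathematics Subject Classification}\enspace 14N20 $\cdot$ 13F20
\end{abstract}

\section{Introduction}
We are concerned with ideals whose symbolic cube is not contained in their square.

\begin{definition}[Symbolic power]\label{def:symbolic}
   The $m$-th symbolic power of a homogeneous ideal $I$ in $R=\K[\P^N]$ is
   $$I^{(m)}=\bigcap_{P\in\Ass(R/I)}\left(I^mR_P\cap R\right).$$
\end{definition}

If $I$ is a radical ideal of pure codimension $e$, then $I^{(er)}\subseteq I^r$ for all $r$, by theorems
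of Ein, Lazarsfeld and Smith \cite{ELS01} and of Hochster and Huneke \cite{HoHu02}.
Harbourne conjectured that $er$ can be lowered to $er-(e-1)$, see \cite[Conjecture 8.4.3]{PSC}.
For $e=r=2$ this is the containment $I^{(3)}\subseteq I^2$, about which Huneke had asked for points in $\P^2$.
Dumnicki, Szemberg and Tutaj-Gasi\'nska \cite{DST13} showed that it fails for the Fermat configuration
of points with exponent $n=3$. Harbourne and Seceleanu \cite{HarSec15} extended their proof to all $n\geq 3$,
and a homological proof was given in \cite{Sec15}.
Malara and Szpond \cite{MS18} then found examples in $\P^3$ which are not cones.

\begin{maintheorem}[Malara, Szpond]
   The containment $I^{(3)}\subseteq I^2$ fails for the ideal $I$ of some finite set of lines
   in $\P^3$ with no common point.
\end{maintheorem}

More precisely, it fails for the restricted Fermat configuration with any exponent $n\geq 3$
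\cite[Theorem 4.3]{MS18}. We prove this full statement as Theorem \ref{thm:main}.

The proof in \cite{MS18} finds six generators $g_i$ of $I$, assumes that the equation of the
Fermat arrangement has the form $\sum h_{i,j}g_ig_j$, and obtains two different values for a coefficient of one multiplier.
The simplest later proof known to us is Drabkin's \cite{Dra17}; see \cite{DraSec21} for its
development for reflection arrangements. Together with the planar result on which it rests, it has three stages.
One determines generators of the planar Fermat ideal, one analyses the multipliers of their products
\cite{DST13,HarSec15}, and one lifts the conclusion to higher dimension by a specialization and a primary decomposition.

We replace these stages by a computation on the product of two \emph{arbitrary} elements of $I$.
It uses only a few linear relations among their coefficients, which are read off directly from their vanishing on the lines.
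The witness for the non-containment is the same as in \cite{MS18}. The two monomials we inspect are, up to
naming the variables, those used in \cite{DST13,HarSec15}, and the observation that the lines through one
coordinate point suffice is implicit in \cite{Dra17}. Symmetry was used in a different way, for the Klein and Wiman
configurations, in \cite[Proposition 8.1]{BDHHSS}.

\section{Fermat configurations in $\P^3$}
Fix $n\geq 3$. Let $\K$ be a field of characteristic different from $2$ in which the group $\mu_n$
of $n$-th roots of unity has $n$ elements, for example $\K=\mathbb C$. In particular $n\neq 0$ in $\K$.
The \emph{Fermat arrangement} consists of the planes given by the $6n$ linear factors of
\begin{equation}\label{eq:F}
   F_n=(x^n-y^n)(x^n-z^n)(y^n-z^n)\cdot(x^n-w^n)(y^n-w^n)(z^n-w^n).
\end{equation}

\begin{definition}[Restricted Fermat configuration, \cite{MS18}]
   The lines which lie on at least three of these planes form the \emph{restricted Fermat configuration}.
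   Its ideal $I_n\subseteq\K[x,y,z,w]$ is the intersection of the ideals of these lines.
\end{definition}

The configuration is invariant under permutations of the variables. It contains the line $x=y=0$,
which lies on the $n\geq 3$ planes $x=\alpha y$ with $\alpha\in\mu_n$, and hence it contains every coordinate line.
For $\alpha,\beta\in\mu_n$ it also contains the line $x=\alpha z$, $y=\beta z$, which lies on the third plane $\beta x=\alpha y$.
Therefore every $g\in I_n$ satisfies the polynomial identities
\begin{gather}
   g(t,0,0,w)=g(0,t,0,w)=g(0,0,t,w)=0,\label{eq:axes}\\
   g(\alpha t,\beta t,t,w)=0\quad\text{for all }\alpha,\beta\in\mu_n.\label{eq:roots}
\end{gather}

\section{The non-containment}
We regard elements of $\K[x,y,z,w]$ as polynomials in $x,y,z$ over $\K[w]$.
For a monomial $M$ in $x,y,z$ we write $[M]g\in\K[w]$ for its coefficient in $g$.

\begin{lemma}\label{lem:odd}
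   Let $g\in I_n$ and $0\leq i,j<n$. Then
   \begin{itemize}
      \item[a)] $[x^k]g=[y^k]g=[z^k]g=0$ for all $k\geq 0$;
      \item[b)] $[x^iy^j]g=[x^iz^j]g=0$;
      \item[c)] $[x^iy^n]g=-[x^iz^n]g$.
   \end{itemize}
\end{lemma}
\begin{proof}
   Part a) restates \eqref{eq:axes}. Now multiply \eqref{eq:roots} by $\alpha^{-i}\beta^{-j}$,
   average over $\alpha,\beta\in\mu_n$, and take the coefficient of $t^d$.
   The average of $\alpha^k$ is $1$ if $n$ divides $k$ and $0$ otherwise, so
   $$\sum_{\substack{a+b+c=d\\ a\equiv i,\ b\equiv j\ (\mathrm{mod}\ n)}}[x^ay^bz^c]g=0.$$
   For $d=i+j$ the only summand is $[x^iy^j]g$. By the symmetry in $y$ and $z$, this gives b).
   For $j=0$ and $d=i+n$ the sum is $[x^{i+n}]g+[x^iy^n]g+[x^iz^n]g$. By a), this gives c).
\end{proof}

In a product, the sign in c) occurs twice.

\begin{corollary}\label{cor:even}
   Every $f\in I_n^2$ satisfies $[x^ny^{2n}]f=[x^nz^{2n}]f$.
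\end{corollary}
\begin{proof}
   By additivity we may assume that $f=gh$ with $g,h\in I_n$. Then $[x^ny^{2n}]f$ is the sum of the terms
   $[x^iy^j]g\cdot[x^{n-i}y^{2n-j}]h$. In a non-zero term, a) forces $0<i<n$.
   Then b) forces $j\geq n$ and $2n-j\geq n$, so that $j=n$. The same holds with $z$ in place of $y$. Hence, by c),
   \[
      [x^ny^{2n}]f=\sum_{i=1}^{n-1}[x^iy^n]g\cdot[x^{n-i}y^n]h
      =\sum_{i=1}^{n-1}[x^iz^n]g\cdot[x^{n-i}z^n]h=[x^nz^{2n}]f.\qedhere
   \]
\end{proof}

\begin{theorem}\label{thm:main}
   For every $n\geq 3$ we have $F_n\in I_n^{(3)}$ and $F_n\notin I_n^2$.
\end{theorem}
\begin{proof}
   Each associated prime $P$ of $I_n$ is the ideal of a configuration line, so it contains three of the linear factors of $F_n$.
   Thus $F_n\in P^3R_P=I_n^3R_P$, and $F_n\in I_n^{(3)}$ by Definition~\ref{def:symbolic}.

   By \eqref{eq:F}, the part of $F_n$ of degree $3n$ in $x,y,z$ is $-w^{3n}(x^n-y^n)(x^n-z^n)(y^n-z^n)$. Hence
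   $$[x^ny^{2n}]F_n=w^{3n}\neq -w^{3n}=[x^nz^{2n}]F_n,$$
   and $F_n\notin I_n^2$ by Corollary \ref{cor:even}.
\end{proof}

The configuration lines $x=y=0$ and $z=w=0$ are disjoint, so the Main Theorem follows.

\section{Other dimensions}
The variable $w$ entered only through the ring of coefficients, so it can be dropped or replaced by several variables.
This recovers, with no induction, both the planar theorem of \cite{DST13,HarSec15} and its extension to $\P^N$ in \cite{Dra17,MS17}.

\begin{theorem}
   Let $N\geq 2$, $n\geq 3$ and $F=\prod_{0\leq k<l\leq N}(x_k^n-x_l^n)$. Let $I$ be the ideal of the union of
   those codimension $2$ flats in $\P^N$ on which at least three linear factors of $F$ vanish.
   Then $F\in I^{(3)}$ and $F\notin I^2$.
\end{theorem}
\begin{proof}
   Write $(x,y,z)=(x_0,x_1,x_2)$ and let $w$ stand for the list $x_3,\ldots,x_N$, which is empty if $N=2$.
   The identities \eqref{eq:axes} and \eqref{eq:roots}, Lemma \ref{lem:odd}, Corollary \ref{cor:even} and the
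   membership $F\in I^{(3)}$ hold with the same proofs. The part of $F$ of degree $3n$ in $x,y,z$ is
   $C\cdot(x^n-y^n)(x^n-z^n)(y^n-z^n)$, where
   $$C=\prod_{3\leq l\leq N}\left(-x_l^{3n}\right)\prod_{3\leq k<l\leq N}(x_k^n-x_l^n)\neq 0.$$
   Therefore $[x^ny^{2n}]F=-C\neq C=[x^nz^{2n}]F$, and $F\notin I^2$.
\end{proof}

\end{document}
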